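\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptionB}{\textbf{B}\hspace{-3pt}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\Bref}[1]{\textbf{B}\ref{#1}}

\title{A short proof of convergence for McKean--Vlasov equations\\ without confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Durmus, Eberle, Guillin and Schuh: centered solutions
of an unconfined McKean--Vlasov equation contract exponentially in a Wasserstein distance
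if the interaction is a linear attraction plus a perturbation that is small in supremum norm.
The metric, the threshold, the rate and the prefactor are those of the original theorem.
Its known proof constructs a nonlinear SDE with a sticky boundary. Ours applies It\^o's
formula to a smooth reflection coupling and uses a pointwise inequality that cancels the
nonlinear term. No sticky process, comparison theorem or weak limit of processes is needed.
The same inequality gives uniform in time propagation of chaos.

\medskip\noindent
\textbf{\textit{Mathematics Subject Classification:}} 60H10, 60J60, 82C31
\end{abstract}

\section{Introduction}

This paper concerns the rate of convergence to equilibrium for the nonlinear stochastic
differential equation
\begin{equation}\label{eq:nl}
\rmd\bar X_t=b*\bar\mu_t(\bar X_t)\,\rmd t+\rmd B_t\;,\qquad \bar\mu_t=\Law(\bar X_t)\;.
\end{equation}
Here $B$ is a Brownian motion in $\R^d$, and $b*\mu(x)=\int b(x-y)\,\mu(\rmd y)$ for a Lipschitz
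function $b:\R^d\to\R^d$. We also consider the associated system of $N$ particles,
\begin{equation}\label{eq:mf}
\rmd X^{i,N}_t=\frac1N\sum_{j=1}^N b(X^{i,N}_t-X^{j,N}_t)\,\rmd t+\rmd B^i_t\;,
\qquad i\in\{1,\dots,N\}\;,
\end{equation}
with independent Brownian motions $B^i$. Neither equation contains a confining force.

For $b=-\nabla W$ with $W$ convex, convergence of centered solutions was proved analytically
in \cite{CMV} and probabilistically in \cite{Ma,CGM}. Durmus, Eberle, Guillin and Schuh
\cite{DEGS} treated non-convex and non-gradient interactions of the form
\[
b(z)=-Lz+\gamma(z)\;,\qquad L>0\;.
\]
Their main result \cite[Theorem 1]{DEGS} is a Wasserstein contraction under an explicit bound on
$\|\gamma\|_\infty$. The Lipschitz constant of $\gamma$ may be large, in contrast with the
coupling results in \cite{EGZ,DEGZ,LWZ}. Convergence to equilibrium for weak interactions has
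also been studied in total variation, under other smallness conditions, see \cite{Bu,BRS,HWX}.

The only proof of \cite[Theorem 1]{DEGS} that we know is the original one. It builds on the
sticky couplings of \cite{EZ}, and dominates the distance between two solutions by a solution of
\begin{equation}\label{eq:sticky}
\rmd r_t=\big(\bar b(r_t)+a\,\mathbb P(r_t>0)\big)\rmd t+2\cdot\mathbf 1_{\{r_t>0\}}\,\rmd W_t\;,
\qquad a=2\|\gamma\|_\infty\;,
\end{equation}
with $\bar b$ as in Section~\ref{sec:main}. Most of the work lies in reaching \eqref{eq:sticky}.
It takes a comparison theorem for nonlinear SDEs, tightness estimates, two successive weak limits
on path space, the identification of the limiting martingales and their quadratic variations,
and a martingale representation theorem.

Our contribution is a proof that omits all of these steps. It rests on the following observation.
For any coupling of two centered solutions, with distance process $r_t$, the two drift fields
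differ by at most $\E[\omega(r_t)]$, where
\begin{equation}\label{eq:omega}
\omega(r)=\min\big(a,\|\gamma\|_{\Lip}\,r\big)\;.
\end{equation}
Enlarging $\omega$ to $a\mathbf 1_{(0,\infty)}$ leads to \eqref{eq:sticky}. We keep $\omega$, and
use a coupling in which the reflection fades out at distances of order $\delta$. Where the noise
is reflected, the concavity of the metric compensates for $\omega(r_t)\le a$. Where it is not,
$\omega(r_t)$ is itself of order $\delta$. After taking expectations the nonlinear term therefore
cancels up to an error $O(\delta)$, and the Lipschitz constant of $\gamma$ enters only this error.
Applied to each particle, the same estimate recovers the propagation of chaos result
\cite[Theorem 8]{DEGS}.

Several ingredients are taken from earlier work. The concave function $f$ and its differential
inequality (Lemma~\ref{lem:f}), including the idea of reserving a term $a$ for the nonlinearity,
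are from \cite{DEGS}, which adapts a construction of Eberle \cite{Eb}. We include a shorter
verification. Reflection coupling of diffusions is due to Lindvall and Rogers \cite{LR}.
Mixing it with synchronous coupling near the diagonal, and letting $\delta\to0$ only in the final
estimate, is the method of \cite{Eb,DEGZ}; see also \cite{Sch}. Our coupling is a smooth instance
of such a mixture. What we add is inequality \eqref{eq:key}, which shows that this method
reaches the supremum norm condition with no loss in the constants. The results of \cite{DEGS} on
sticky equations themselves, such as the phase transition for \eqref{eq:sticky}, are neither used
nor reproved.

Section~\ref{sec:main} states the contraction theorem and defines the coupling.
Section~\ref{sec:poc} states the result for the particle system. Section~\ref{sec:proofs} contains
the proofs.

\paragraph*{Notation}
We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product,
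$x_+=\max(x,0)$, and $\Gamma(\mu,\nu)$ for the set of couplings of two probability measures.
For an increasing concave function $f$ with $f(0)=0$, let
\[
\W_f(\mu,\nu)=\inf_{\xi\in\Gamma(\mu,\nu)}\int f(|x-y|)\,\xi(\rmd x\,\rmd y)\;.
\]
The choice $f(r)=r$ gives $\W_1$.

\section{Long-time behaviour of the nonlinear diffusion}\label{sec:main}

The conditions on $b$ are those of \cite{DEGS}.

\begin{assumptionB}\label{B1}
The function $b$ is Lipschitz and odd, and $b(z)=-Lz+\gamma(z)$ with $L>0$. For some Lipschitz
function $\kappa:[0,\infty)\to\R$ with $\limsup_{r\to\infty}\kappa(r)<L$,
\begin{equation}\label{eq:kappa}
\langle x-y,\gamma(x)-\gamma(y)\rangle\le\kappa(|x-y|)\,|x-y|^2\;,\qquad x,y\in\R^d\;.
\end{equation}
\end{assumptionB}

Put $\bar b(r)=(\kappa(r)-L)r$, and fix any $0\le R_0<R_1$ such that
\begin{equation}\label{eq:R}
\bar b(r)\le0\quad\text{for }r\ge R_0\;,\qquad
\bar b(r)\le-\frac{4r}{R_1(R_1-R_0)}\quad\text{for }r\ge R_1\;.
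\end{equation}
Such numbers exist by \Bref{B1}.

\begin{assumptionB}\label{B2}
$\displaystyle\|\gamma\|_\infty\le
\Big(4\int_0^{R_1}\exp\Big(\frac12\int_0^s\bar b(r)_+\,\rmd r\Big)\rmd s\Big)^{-1}$.
\end{assumptionB}

For example, if $d=1$ and $\gamma(z)=-\varepsilon\tanh(kz)$, both conditions hold with $\kappa=0$
for $0\le\varepsilon\le\sqrt L/8$ and every $k>0$. For the initial laws we ask for two moments,
where \cite{DEGS} asks for four.

\begin{assumptionB}\label{B3}
The initial law has mean zero and a finite second moment.
\end{assumptionB}

For Lipschitz $b$ and a square integrable initial value, \eqref{eq:nl} has a unique solution, and
its second moments are locally bounded in time \cite[Theorem 2.2]{Me}. As $b$ is odd,
$\frac{\rmd}{\rmd t}\E[\bar X_t]=\iint b(x-y)\,\bar\mu_t(\rmd x)\bar\mu_t(\rmd y)=0$.
Under \Bref{B3} the solution thus stays centered, and
\begin{equation}\label{eq:centered}
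b*\bar\mu_t(x)=-Lx+\gamma*\bar\mu_t(x)\;.
\end{equation}

\begin{theorem}[Contraction; {\cite[Theorem 1]{DEGS}}]\label{thm:main}
Suppose that \Bref{B1} and \Bref{B2} hold. Let $(\bar\mu_t)_{t\ge0}$ and $(\bar\nu_t)_{t\ge0}$ be
the marginal laws of two solutions of \eqref{eq:nl} whose initial laws satisfy \Bref{B3}.
Then for every $t\ge0$,
\[
\W_f(\bar\mu_t,\bar\nu_t)\le\rme^{-\tilde ct}\,\W_f(\bar\mu_0,\bar\nu_0)
\qquad\text{and}\qquad
\W_1(\bar\mu_t,\bar\nu_t)\le M_1\rme^{-\tilde ct}\,\W_1(\bar\mu_0,\bar\nu_0)\;,
\]
with $f$ as in \eqref{eq:f} and
\[
\tilde c^{-1}=2\int_0^{R_1}\!\!\int_0^s\exp\Big(\frac12\int_r^s\bar b(u)_+\,\rmd u\Big)\rmd r\,\rmd s\;,
\qquad M_1=2\exp\Big(\frac12\int_0^{R_0}\bar b(s)_+\,\rmd s\Big)\;.
\]
\end{theorem}
\begin{proof}
See Section~\ref{sec:proofmain}.
\end{proof}

The coupling used in the proof reflects a Brownian motion in one extra dimension, where the
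mirror can be chosen without a singularity. Fix $\delta>0$. For $z\in\R^d$ let
\[
n(z)=\frac{(z,\delta)}{\sqrt{|z|^2+\delta^2}}\in\R^{d+1}\;,\qquad
v(z)=\frac{z}{\sqrt{|z|^2+\delta^2}}\in\R^d\;.
\]
Let $\mathbf B$ be a Brownian motion in $\R^{d+1}$, and let $B$ consist of its first $d$
coordinates. Take $(X_0,Y_0)$ independent of $\mathbf B$ with law
$\xi\in\Gamma(\bar\mu_0,\bar\nu_0)$, and solve
\begin{equation}\label{eq:coupling}
\rmd X_t=b*\bar\mu_t(X_t)\,\rmd t+\rmd B_t\;,\qquad
\rmd Y_t=b*\bar\nu_t(Y_t)\,\rmd t+\rmd\check B_t\;,
\end{equation}
where
\begin{equation}\label{eq:noise}
\rmd\check B_t=\rmd B_t-2v(Z_t)\,\rmd W_t\;,\qquad
\rmd W_t=\langle n(Z_t),\rmd\mathbf B_t\rangle\;,\qquad Z_t=X_t-Y_t\;.
\end{equation}
The flows $\bar\mu_t$ and $\bar\nu_t$ are given, so this is an ordinary SDE with Lipschitz
coefficients and has a unique strong solution. The vector $n$ has length one, and
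$\rmd\check B$ consists of the first $d$ coordinates of $(\mathrm{Id}-2nn^T)\,\rmd\mathbf B$.
By L\'evy's characterization, $W$ and $\check B$ are Brownian motions. Uniqueness in law for each
of the two equations in \eqref{eq:coupling} now gives
\begin{equation}\label{eq:marginals}
\Law(X_t)=\bar\mu_t\;,\qquad\Law(Y_t)=\bar\nu_t\qquad\text{for all }t\ge0\text{ and }\delta>0\;.
\end{equation}

\section{Propagation of chaos, uniformly in time}\label{sec:poc}

Configurations $x,y\in(\R^d)^N$ are compared after subtracting their centers of mass
$m(x)=N^{-1}\sum_ix^i$ and $m(y)$. Let $\W_{f,N}$ be the optimal transport cost for
\[
\rho(x,y)=\frac1N\sum_{i=1}^Nf\big(|x^i-m(x)-y^i+m(y)|\big)\;,
\]
and let $\W_{l^1\circ\pi}$ be the same quantity with $f$ replaced by the identity.

\begin{theorem}[Propagation of chaos; {\cite[Theorem 8]{DEGS}}]\label{thm:poc}
Suppose that \Bref{B1} and \Bref{B2} hold and that $\bar\mu_0$ and $\nu_0$ satisfy \Bref{B3}.
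Let $\nu^N_t$ be the law at time $t$ of \eqref{eq:mf} started from $\nu_0^{\otimes N}$.
Then $C=\sup_{t\ge0}\int|x|^2\bar\mu_t(\rmd x)$ is finite, and for all $N\ge1$ and $t\ge0$,
\begin{align*}
\W_{f,N}(\bar\mu_t^{\otimes N},\nu_t^N)
&\le\rme^{-\tilde ct}\,\W_{f,N}(\bar\mu_0^{\otimes N},\nu_0^{\otimes N})
+\tilde C\tilde c^{-1}N^{-1/2}\;,\\
\W_{l^1\circ\pi}(\bar\mu_t^{\otimes N},\nu_t^N)
&\le M_1\rme^{-\tilde ct}\,\W_{l^1\circ\pi}(\bar\mu_0^{\otimes N},\nu_0^{\otimes N})
+M_1\tilde C\tilde c^{-1}N^{-1/2}\;,
\end{align*}
where $\tilde C=2LC^{1/2}+2\|\gamma\|_\infty$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proofpoc}.
\end{proof}

The corresponding constant in \cite{DEGS} is $(4+2\sqrt2)LC^{1/2}+10\|\gamma\|_\infty$.

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:metric} defines $f$ and checks its differential inequality.
Section~\ref{sec:proofmain} turns this inequality into an estimate for the coupling and completes
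the proof of Theorem~\ref{thm:main}. Section~\ref{sec:proofpoc} is needed only for
Theorem~\ref{thm:poc}. Throughout, \Bref{B1} and \Bref{B2} are in force, $a=2\|\gamma\|_\infty$,
and $\omega$ is given by \eqref{eq:omega}, so that $|\gamma(x)-\gamma(y)|\le\omega(|x-y|)$.

\subsection{Definition of the metric}\label{sec:metric}

As in \cite[Section 6.1]{DEGS}, let
\[
\varphi(r)=\exp\Big(-\frac12\int_0^r\bar b(s)_+\,\rmd s\Big)\;,\qquad
\Phi(r)=\int_0^r\varphi(s)\,\rmd s\;,
\]
and, with the abbreviation $\psi=a+\tilde c\,\Phi$,
\begin{equation}\label{eq:f}
g(r)=1-\frac12\int_0^{r\wedge R_1}\frac{\psi(s)}{\varphi(s)}\,\rmd s\;,\qquad
f(r)=\int_0^r\varphi(s)g(s)\,\rmd s\;.
\end{equation}
The derivative $f'$ is continuously differentiable on $[0,R_1]$ and constant on $[R_1,\infty)$.
We write $f''$ for its right derivative.

\begin{lemma}\label{lem:f}
The function $f$ is concave, $M_1^{-1}\le f'\le1$, and
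\begin{equation}\label{eq:ode}
2f''+\bar bf'+\tilde cf+a\le0\qquad\text{on }[0,\infty)\;.
\end{equation}
\end{lemma}

\begin{proof}
Condition \Bref{B2} says that $a\int_0^{R_1}1/\varphi\le1/2$, and the definition of $\tilde c$ says
that $\tilde c\int_0^{R_1}\Phi/\varphi=1/2$. Hence
\begin{equation}\label{eq:budget}
\int_0^{R_1}\frac{\psi(s)}{\varphi(s)}\,\rmd s\le1\;,
\end{equation}
and $1/2\le g\le1$. Both $g$ and $\varphi$ are non-increasing, and $\varphi=2/M_1$ on
$[R_0,\infty)$. This gives the first two claims, as well as $f\le\Phi$. It remains to show that
$2f''+\bar bf'\le-\psi$.

On $[0,R_1)$ this follows from $2f''=-\bar b_+f'-\psi$. Let $r\ge R_1$, so that $f''(r)=0$.
Since $\psi$ is concave and non-negative, $\psi(s)\ge s\psi(r)/r$ for $s\le r$.
By \eqref{eq:budget},
\[
f'(r)\ge\frac{\varphi(R_0)}2\ge\frac12\int_{R_0}^{R_1}\psi(s)\,\rmd s
\ge\frac{R_1^2-R_0^2}{4r}\,\psi(r)\ge\frac{R_1(R_1-R_0)}{4r}\,\psi(r)\;.
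\]
Together with \eqref{eq:R} this yields $\bar b(r)f'(r)\le-\psi(r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Let $K=\sup_{r\ge0}(\kappa(r)-L)_++\tilde c+\|\gamma\|_{\Lip}$. This constant is finite and does
not depend on $\delta$.

\begin{lemma}\label{lem:key}
Let $\rmd Z_t=\beta_t\,\rmd t+2v(Z_t)\,\rmd W_t$, where $W$ is a real Brownian motion, $\beta$ is
continuous and adapted, and $\E|Z_0|<\infty$. Put $r_t=|Z_t|$. If
\begin{equation}\label{eq:drift}
\langle Z_t,\beta_t\rangle\le r_t\big(\bar b(r_t)+h_t\big)
\end{equation}
for a bounded measurable process $h\ge0$, then
\[
\E[f(r_t)]\le\rme^{-\tilde ct}\,\E[f(r_0)]
+\int_0^t\rme^{-\tilde c(t-s)}\,\E[h_s-\omega(r_s)]\,\rmd s+\frac{K\delta}{\tilde c}\;.
\]
\end{lemma}

\begin{proof}
Let $\theta(r)=r/\sqrt{r^2+\delta^2}$, and let $e_t=Z_t/r_t$, with $e_t=0$ if $r_t=0$.
We first check that
\begin{equation}\label{eq:radial}
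\rmd r_t=\langle e_t,\beta_t\rangle\,\rmd t+2\theta(r_t)\,\rmd W_t\;.
\end{equation}
The noise term of $Z$ is $\sigma_tZ_t\,\rmd W_t$ with the bounded scalar
$\sigma_t=2/\sqrt{r_t^2+\delta^2}$, so we can use variation of constants. Let
$\mathcal E_t=\exp(\int_0^t\sigma_s\rmd W_s-\frac12\int_0^t\sigma_s^2\rmd s)$ and
$V=Z/\mathcal E$. The product rule gives $\rmd V_t=\mathcal E_t^{-1}\beta_t\,\rmd t$.
Thus $|V|$ is locally Lipschitz in $t$, with derivative
$\mathcal E_t^{-1}\langle e_t,\beta_t\rangle$ almost everywhere. This includes the zeros of $V$,
since they are minima of $|V|$. The product rule for $r=\mathcal E|V|$ gives \eqref{eq:radial}.

Next, put $G=\bar bf'+\tilde cf+\omega$. We have $2f''\le-G$ by \eqref{eq:ode}, because
$\omega\le a$. We also have $G(r)\le Kr$, because $0\le f'\le1$ and
$\omega(r)\le\|\gamma\|_{\Lip}r$. Therefore, for all $r\ge0$,
\begin{equation}\label{eq:key}
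2\theta(r)^2f''(r)+G(r)\le\big(1-\theta(r)^2\big)G(r)
\le\frac{K\delta^2r}{r^2+\delta^2}\le K\delta\;.
\end{equation}

It\^o's formula is valid for $f$: apply it to the $\mathcal C^2$ functions
$\varepsilon^{-1}\int_r^{r+\varepsilon}f(s)\,\rmd s$, whose first two derivatives converge
boundedly and pointwise to $f'$ and $f''$ as $\varepsilon\downarrow0$.
By \eqref{eq:drift} and $h_t\ge0$, we have $\langle e_t,\beta_t\rangle\le\bar b(r_t)+h_t$, also
when $r_t=0$. By \eqref{eq:radial}, $0\le f'\le 1$ and \eqref{eq:key}, the drift of $f(r_t)$ is
then at most
\[
2\theta(r_t)^2f''(r_t)+\bar b(r_t)f'(r_t)+h_t\le-\tilde cf(r_t)+h_t-\omega(r_t)+K\delta\;.
\]
The martingale part has the bounded integrand $2\theta(r_t)f'(r_t)$. Taking the expectation of
$\rme^{\tilde ct}f(r_t)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the coupling \eqref{eq:coupling}. By \eqref{eq:centered}, the difference $Z=X-Y$ has the
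form required in Lemma~\ref{lem:key}, with
\[
\beta_t=\big[-LZ_t+\gamma*\bar\mu_t(X_t)-\gamma*\bar\mu_t(Y_t)\big]
+(\gamma*\bar\mu_t-\gamma*\bar\nu_t)(Y_t)\;.
\]
By \eqref{eq:kappa}, the inner product of the square bracket with $Z_t$ is at most
$r_t\bar b(r_t)$. By \eqref{eq:marginals}, for every $y\in\R^d$,
\[
|(\gamma*\bar\mu_t-\gamma*\bar\nu_t)(y)|
=\big|\E[\gamma(y-X_t)-\gamma(y-Y_t)]\big|\le\E[\omega(r_t)]\;.
\]
So \eqref{eq:drift} holds with $h_t=\E[\omega(r_t)]$. For this choice the integral in
Lemma~\ref{lem:key} vanishes, and
\[
\W_f(\bar\mu_t,\bar\nu_t)\le\E[f(r_t)]
\le\rme^{-\tilde ct}\int f(|x-y|)\,\xi(\rmd x\,\rmd y)+\frac{K\delta}{\tilde c}\;.
\]
The left-hand side depends on neither $\delta$ nor $\xi$. Letting $\delta\to0$ and minimizing over
$\xi$ gives the first claim. The second follows from $r/M_1\le f(r)\le r$.
\end{proof}

\begin{remark}
Condition \Bref{B2} and the value of $\tilde c$ were used only through \eqref{eq:budget}.
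The proof therefore applies whenever $\|\gamma\|_\infty$ is less than twice the bound in \Bref{B2},
if $\tilde c$ is replaced, also in \eqref{eq:f}, by
$(1-a\int_0^{R_1}1/\varphi)/\int_0^{R_1}\Phi/\varphi$. A similar relaxation for the Kuramoto model
appears in \cite[Appendix A.1]{DEGS}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:poc}}\label{sec:proofpoc}

The cost $\rho$ does not change when all particles of a configuration are translated by the same
vector. We use this freedom to view \eqref{eq:mf} in a moving frame, in which
Lemma~\ref{lem:key} applies to each particle.

\begin{proof}[Proof of Theorem~\ref{thm:poc}]
\textbf{Coupling:}
Let $(X_0,Y_0')$ have law $\xi\in\Gamma(\bar\mu_0^{\otimes N},\nu_0^{\otimes N})$, and set
$Y^i_0=Y_0'^{\,i}-m(Y_0')+m(X_0)$. Take Brownian motions $\mathbf B^1,\dots,\mathbf B^N$ in
$\R^{d+1}$, independent of each other and of $(X_0,Y_0')$, and solve the Lipschitz system
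\begin{align*}
\rmd X^i_t&=\big(-LX^i_t+\gamma*\bar\mu_t(X^i_t)\big)\rmd t+\rmd B^i_t\;,\\
\rmd Y^i_t&=\Big(-LY^i_t+\frac1N\sum_{j=1}^N\gamma(Y^i_t-Y^j_t)\Big)\rmd t+\rmd\check B^i_t\;.
\end{align*}
Here $\check B^i$ is built from $\mathbf B^i$ and $Z^i=X^i-Y^i$ as in \eqref{eq:noise}.
The $X^i_t$ are independent with law $\bar\mu_t$, and by L\'evy's characterization the $\check B^i$
are independent Brownian motions. Adding $m(Y_0')-m(X_0)+L\int_0^tm(Y_s)\,\rmd s$ to every $Y^i_t$
produces a solution of \eqref{eq:mf} started at $Y_0'$. Write $r^i=|Z^i|$. Since $f$ is
$1$-Lipschitz,
\begin{equation}\label{eq:split}
\W_{f,N}(\bar\mu_t^{\otimes N},\nu^N_t)\le\E[\rho(X_t,Y_t)]
\le\frac1N\sum_{i=1}^N\E[f(r^i_t)]+\E|m(X_t)|+\E|m(Y_t)|\;.
\end{equation}
Moreover, $N^{-1}\sum_if(r^i_0)=\rho(X_0,Y_0')$.

\smallskip\noindent\textbf{Contraction:}
The drift of $Z^i$ equals
\[
-LZ^i+\frac1N\sum_j\big[\gamma(X^i-X^j)-\gamma(Y^i-X^j)\big]
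+\frac1N\sum_j\big[\gamma(Y^i-X^j)-\gamma(Y^i-Y^j)\big]+\Theta^i\;,
\]
where $\Theta^i_t=N^{-1}\sum_j[\gamma*\bar\mu_t(X^i_t)-\gamma(X^i_t-X^j_t)]$.
Hence \eqref{eq:drift} holds for $Z^i$ with $h^i_t=N^{-1}\sum_j\omega(r^j_t)+|\Theta^i_t|$.
We bound $\Theta^i_t$ in the classical way \cite{Sz}. Given $X^i_t$, its summands with $j\ne i$
are independent and centered, with second moments at most $\|\gamma\|_\infty^2$. The summand with
$j=i$ is $\gamma*\bar\mu_t(X^i_t)$, since $\gamma(0)=0$. The $N$ summands are thus orthogonal, and
$\E|\Theta^i_t|^2\le\|\gamma\|_\infty^2/N$. When we average Lemma~\ref{lem:key} over $i$, the terms
containing $\omega$ cancel, and
\begin{equation}\label{eq:avg}
\frac1N\sum_{i=1}^N\E[f(r^i_t)]\le\rme^{-\tilde ct}\int\rho\,\rmd\xi
+\frac{\|\gamma\|_\infty N^{-1/2}+K\delta}{\tilde c}\;.
\end{equation}

\smallskip\noindent\textbf{Centers of mass:}
Let $U_t=\rme^{-Lt}X^1_0+\int_0^t\rme^{-L(t-s)}\rmd B^1_s$. Then
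\[
|X^1_t-U_t|\le\frac{\|\gamma\|_\infty}{L}\;,\qquad
\E|U_t|^2=\rme^{-2Lt}\,\E|X^1_0|^2+(1-\rme^{-2Lt})\frac d{2L}\;.
\]
In particular $C^{1/2}\le\max(\E|X_0^1|^2,d/(2L))^{1/2}+\|\gamma\|_\infty/L<\infty$.
The $X^i_t$ are independent and centered, so $\E|m(X_t)|^2\le C/N$. Since $\gamma$ is odd,
$\rmd m(Y_t)=-Lm(Y_t)\,\rmd t+\rmd m(\check B_t)$, and $m(Y_0)=m(X_0)$. Hence
$\E|m(Y_t)|^2=\E|U_t|^2/N\le(C^{1/2}+\|\gamma\|_\infty/L)^2/N$, and
\begin{equation}\label{eq:com}
\E|m(X_t)|+\E|m(Y_t)|\le\big(2LC^{1/2}+\|\gamma\|_\infty\big)L^{-1}N^{-1/2}\;.
\end{equation}
Here $L^{-1}\le\tilde c^{-1}$. Indeed, \eqref{eq:kappa} implies $-\bar b(r)\le Lr+a$, so
\eqref{eq:ode} at $r=R_1$ and concavity give $\tilde cf(R_1)\le LR_1f'(R_1)\le Lf(R_1)$.

Insert \eqref{eq:avg} and \eqref{eq:com} into \eqref{eq:split}, let $\delta\to0$, and minimize over
$\xi$. This proves the first bound. The second follows from $r/M_1\le f(r)\le r$.
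\end{proof}

\begin{thebibliography}{99}

\bibitem{BRS} V.~I. Bogachev, M.~R\"ockner and S.~V. Shaposhnikov.
Convergence in variation of solutions of nonlinear Fokker--Planck--Kolmogorov equations to
stationary measures. \emph{J. Funct. Anal.} 276 (2019), 3681--3713.

\bibitem{Bu} O.~A. Butkovsky.
On ergodic properties of nonlinear Markov chains and stochastic McKean--Vlasov equations.
\emph{Theory Probab. Appl.} 58 (2014), 661--674.

\bibitem{CMV} J.~A. Carrillo, R.~J. McCann and C.~Villani.
Kinetic equilibration rates for granular media and related equations: entropy dissipation and mass
transportation estimates. \emph{Rev. Mat. Iberoam.} 19 (2003), 971--1018.

\bibitem{CGM} P.~Cattiaux, A.~Guillin and F.~Malrieu.
Probabilistic approach for granular media equations in the non-uniformly convex case.
\emph{Probab. Theory Related Fields} 140 (2008), 19--40.

\bibitem{DEGS} A.~Durmus, A.~Eberle, A.~Guillin and K.~Schuh.
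Sticky nonlinear SDEs and convergence of McKean--Vlasov equations without confinement.
\emph{Stoch. Partial Differ. Equ. Anal. Comput.} (2023), doi:10.1007/s40072-023-00315-8.
Numbering follows arXiv:2201.07652.

\bibitem{DEGZ} A.~Durmus, A.~Eberle, A.~Guillin and R.~Zimmer.
An elementary approach to uniform in time propagation of chaos.
\emph{Proc. Amer. Math. Soc.} 148 (2020), 5387--5398.

\bibitem{Eb} A.~Eberle.
Reflection couplings and contraction rates for diffusions.
\emph{Probab. Theory Related Fields} 166 (2016), 851--886.

\bibitem{EGZ} A.~Eberle, A.~Guillin and R.~Zimmer.
Quantitative Harris-type theorems for diffusions and McKean--Vlasov processes.
\emph{Trans. Amer. Math. Soc.} 371 (2019), 7135--7173.

\bibitem{EZ} A.~Eberle and R.~Zimmer.
Sticky couplings of multidimensional diffusions with different drifts.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 2370--2394.

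\bibitem{HWX} S.~Hua, T.~Wang and L.~Xie.
Long-time behavior of McKean--Vlasov stochastic systems with singular coefficients.
arXiv:2609.27267, 2026.

\bibitem{LR} T.~Lindvall and L.~C.~G. Rogers.
Coupling of multidimensional diffusions by reflection.
\emph{Ann. Probab.} 14 (1986), 860--872.

\bibitem{LWZ} W.~Liu, L.~Wu and C.~Zhang.
Long-time behaviors of mean-field interacting particle systems related to McKean--Vlasov equations.
\emph{Comm. Math. Phys.} 387 (2021), 179--214.

\bibitem{Ma} F.~Malrieu.
Convergence to equilibrium for granular media equations and their Euler schemes.
\emph{Ann. Appl. Probab.} 13 (2003), 540--560.

\bibitem{Me} S.~M\'el\'eard.
Asymptotic behaviour of some interacting particle systems; McKean--Vlasov and Boltzmann models.
In \emph{Probabilistic Models for Nonlinear Partial Differential Equations},
Lecture Notes in Math. 1627, Springer, 1996, 42--95.

\bibitem{Sch} K.~Schuh.
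Global contractivity for Langevin dynamics with distribution-dependent forces and uniform in time
propagation of chaos. arXiv:2206.03082, 2022.

\bibitem{Sz} A.-S. Sznitman.
Topics in propagation of chaos.
In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX},
Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\end{thebibliography}
\end{document}
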